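\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ri}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}

\title{Strong-coupling expansions of quantum Painlev\'e tau functions\\
and $\mathbb{C}^2/\mathbb{Z}_2$ blowup relations to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tau functions of the quantum Painlev\'e equations at the irregular singular point are noncommutative Zak transforms, to all orders, for all ten strong-coupling expansions proposed by Bonelli, Shchechkin and Tanzini. The free energy has polynomial coefficients, so its Nekrasov--Shatashvili limit exists. The commutative specialization gives the conjectured Fourier structure of the classical formal tau functions. We also derive the action of the B\"acklund transformations on these solutions, and we recover the Heisenberg dynamics of quantum Painlev\'e VI from its Hamiltonian form.
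\end{abstract}

\begin{quote}
\tableofcontents
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

This paper builds on the work of Bonelli, Shchechkin and Tanzini \cite{BST1,BST2} on the refined Painlev\'e/gauge theory correspondence. In \cite{BST2} the Heisenberg dynamics of each quantum Painlev\'e equation (QPI, \dots, QPVI) is rewritten in two ways: as an equation for the Hamiltonian, the \emph{Hamiltonian form}, and as three bilinear equations for two tau functions, the \emph{tau form}. At the irregular point $t=\infty$ these equations are solved in \cite{BST1,BST2} by an ansatz, the noncommutative Zak transform of a strong-coupling partition function. The ansatz is overdetermined, and its consistency was tested only in the first orders. Here we prove it to all orders. More specifically:
\begin{itemize}
\item For each of the ten expansions of \cite{BST1} there is a unique partition function $\Z$ whose Zak transforms solve both forms (Theorem~\ref{thm:main}). Thus the strong-coupling $\C^2/\mathbb Z_2$ blowup relations hold to all orders. The coefficients of $\epsilon_1\epsilon_2\ln\Z$ are polynomials, which is stronger than the ansatz. For these expansions this also proves the existence of the classical limit conjectured by Iwaki, Nagoya and Shukuta \cite{INS}.
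\item We derive the action of the nonautonomous symmetries on the parameters of these Zak transforms (Theorem~\ref{thm:back}). It was conjectured in \cite{BST2} from finite-order checks. We also obtain the Toda-like equation of QPIII$_3$ from the Hamiltonian system.
\item We show that the Hamiltonian form of QPVI implies the Heisenberg equations (Theorem~\ref{thm:VI}). This is the case of the equivalence left open in \cite{BST2}.
\end{itemize}

The Zak transform structure was discovered by Gamayun, Iorgov and Lisovyy \cite{GIL} at a regular singular point. There its quantum version, introduced in \cite{BGM}, follows from the blowup relations of \cite{BS}; see \cite{BST1}. At an irregular point the classical structure was conjectured in \cite{ILT,N15,BLMST}. Nagoya and Nakagawa \cite{NN} proved two of the ten classical expansions, one for Painlev\'e V and one for Painlev\'e IV. The Painlev\'e I expansion is derived in \cite{Iw,IILZ} from topological recursion and from Stokes data. The Painlev\'e II expansions are still stated as conjectures in \cite{ILTZ}.

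In the quantum case, the QPIII$_3$ expansion was first computed to finite order in \cite{GMS}. The closest result is that of Nagoya \cite{N26}, who proved that weighted sums of products of irregular Virasoro blocks satisfy the bilinear equations of QPV and QPIV. The weights are not determined there, and the Zak transform formula is left open. Our proof uses no conformal field theory, so it also covers the cases in which no conformal block is known.

The proof has three steps. A quantum Birkhoff normal form gives a formal trajectory and its tau functions, as double series in two oscillating variables. We then show that at each order in the slow time these series are Laurent polynomials in either variable. This is a quantum version of the Painlev\'e test, and it comes down to one residue. Finally, polynomiality lets us re-expand the solution at infinity in the oscillating variable. The result is the same solution with a shifted action variable, and this invariance is the Zak structure. All series in the paper are formal.

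\paragraph{Structure of the paper.}
In Section~\ref{sec:setting} we recall the equations and state the main theorem. In Section~\ref{sec:traj} we construct the formal trajectories, starting from QPI. In Section~\ref{sec:zak} we prove the main theorem. Section~\ref{sec:symm} treats the symmetries, and Section~\ref{sec:VI} treats QPVI.

\section{Quantum Painlev\'e equations and Zak transforms}
\label{sec:setting}
\subsection{Hamiltonian and tau forms}

\paragraph{Hamiltonians.}
We follow the conventions of \cite{BST2}; the quantization is Nagoya's, see \cite{NY}. Put
\[
\epsilon=\epsilon_1+\epsilon_2,\qquad \kappa=\epsilon_2-\epsilon_1,\qquad [p,q]=\epsilon,\qquad w=\tfrac12\{q,p\}.
\]
For QPV and the QPIII's the time is $z=\ln t$ and we set $\phi=1$. For QPIV, QPII and QPI the time is $z=t$ and $\phi=0$. A prime denotes $d/dz$. The Heisenberg equation is $\kappa f'=\kappa\,\partial_zf+\epsilon^{-1}[h,f]$, with $h$ from Table~\ref{tab:h}. Until Section~\ref{sec:VI}, $\kappa$, $\epsilon$ and the masses are indeterminates of dimension $1$. The dimensions $[t]$ and $[q]$ are listed in the table, $[p]=1-[q]$, and $h\,dz$ has dimension $2$.

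\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
 & $h$ & $[t]$ & $[q]$\\ \hline
QPV & $pq(q-t)p+qpq+(2m_1-t)w+(m_3-m_1)tp+(m_1-m_2)q$ & $1$ & $1$\\
 & $\qquad+\frac12(m_2+m_3-m_1)t+m_1^2$ & &\\
QPIII$_1$ & $qp^2q+qpq+2m_1w+(m_1-m_2)q+tp+\frac12t+m_1^2$ & $2$ & $1$\\
QPIII$_2$ & $qp^2q+2m_1w+tp-q+m_1^2$ & $3$ & $2$\\
QPIII$_3$ & $qp^2q-q-tq^{-1}$ & $4$ & $2$\\
QPIV & $pqp-qpq-tw+(m_1-m_3)p+(m_2-m_1)q-m_1t$ & $1/2$ & $1/2$\\
QPII & $\frac12p^2-qpq-\frac12tp-2mq$ & $2/3$ & $1/3$\\
QPI & $\frac12p^2-2q^3-tq$ & $4/5$ & $2/5$\\ \hline
\end{tabular}
\caption{Hamiltonians. For QPIV, $m_1+m_2+m_3=0$.}
\label{tab:h}
\end{table}

\paragraph{The two forms.}
We use two results of \cite[Secs.~1, 3]{BST2}. First, the Hamiltonian $H$ along a trajectory satisfies the Hamiltonian form equation
\begin{equation}\label{HF}
\kappa^2(H''-\phi H')^2+Q(H,H')=0.
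\end{equation}
Here $Q$ is a noncommutative polynomial, invariant under reversal of words, whose coefficients are polynomials in $t$, $\epsilon^2$ and the masses. Except for QPIII$_2$, the masses enter only through invariants of the finite Weyl group, and this group fixes no nonzero linear form in them.

Second, define tau functions by
\begin{equation}\label{taudef}
c_1(\tau^{(1)})'=\tau^{(1)}H,\qquad c_2(\tau^{(2)})'=H\tau^{(2)},\qquad c_1=\kappa(\kappa-\epsilon),\quad c_2=\kappa(\kappa+\epsilon).
\end{equation}
Let $f(z+\epsilon_1u)g(z+\epsilon_2u)=\sum_kD^k(f,g)u^k/k!$ and $\partial=\epsilon_1\epsilon_2\,d/dz$. Then the pair $(\tau^{(1)},\tau^{(2)})$ is annihilated by the operators of the tau form,
\begin{equation}\label{TF}
\mathfrak D_1=D^1,\quad \mathfrak D_3=D^3-\phi\epsilon D^2,\quad
\mathfrak D_4=D^4+2\phi\,\partial D^2+b_2D^2+b_1\partial D^0+b_0D^0,
\end{equation}
where the $b_j$ are polynomials in $t,\epsilon_1,\epsilon_2$ and the masses. Both forms are homogeneous. We shall not need the explicit $Q$ and $b_j$.

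\subsection{The strong-coupling Zak transforms}

Let $s=t^{1/[t]}$, and let $a$ and $e^{\ri\eta}$ be constants with $ae^{\ri\eta}=e^{\ri\eta}(a+\epsilon)$. Section~\ref{ssec:general} attaches to each of the ten expansions numbers $\beta$ and $\delta\ne0$, a linear form $\xi_1$ in the masses, and a polynomial
\[
\Pi(a)=e^{\chi}\prod_{i=1}^N(a+\mu_i),\qquad 1\le N\le4,\qquad \sum_i\mu_i=0,
\]
where $\chi\in\C$ and the $\mu_i$ are linear in the masses. For $n\ge0$ put
\begin{equation}\label{Cn}
C_n(a;\kappa)=\prod_{\substack{j,k\ge1\\ j+k\le n}}\Pi\big(a-\tfrac\epsilon2+j\kappa+k\epsilon\big),\qquad
C_{-n}(a;\kappa)=\prod_{\substack{j,k\ge0\\ j+k<n}}\Pi\big(a-\tfrac\epsilon2-j\kappa-k\epsilon\big).
\end{equation}
These polynomials are what remains of the 1-loop part when its gamma functions are absorbed into $e^{\ri\eta}$ and a constant factor \cite[Sec.~4.2]{BST2}. The Zak transform of $\Z$ is
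\begin{equation}\label{Zak}
\tau(\epsilon_1,\epsilon_2|s)=\sum_{n\in\mathbb Z}e^{\ri n\eta}\,C_n(a;\epsilon_2)\,\Z(a+n\epsilon_2;\epsilon_1,\epsilon_2|s).
\end{equation}

\begin{theorem}\label{thm:main}
For each of the ten expansions there is a formal series
\begin{equation}\label{F}
F=-\epsilon_1\epsilon_2\ln\Z=\beta s^2+(\xi_1+\delta a)s+\Big(\xi_2-\frac N2a^2\Big)\ln s+\sum_{k\ge1}F_ks^{-k}
\end{equation}
with the following properties.
\begin{enumerate}
\item $F_k$ is a polynomial of dimension $k+2$ in $a$, $\epsilon_1\epsilon_2$, $\epsilon^2$ and the masses. The same holds for $\xi_2$, which has dimension $2$ and does not depend on $a$.
\item $\tau^{(1)}=\tau(2\epsilon_1,\epsilon_2-\epsilon_1|s)$ and $\tau^{(2)}=\tau(\epsilon_1-\epsilon_2,2\epsilon_2|s)$ are the tau functions of a formal Heisenberg trajectory. In particular they solve the tau form, and their Hamiltonian solves \eqref{HF}.
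\item No other series \eqref{F} with polynomial coefficients and the same $\beta,\xi_1,\delta,N$ gives a solution of \eqref{HF} in this way.
\item At $\epsilon_2=0$, $\partial_sF$ is the quantum Birkhoff normal form of $h\,dz/ds$ at frozen time.
\end{enumerate}
\end{theorem}

The coefficients of the powers of $e^{\ri\eta}$ in the tau form are the blowup relations for $\Z$. At $\epsilon=0$ the constants commute and \eqref{Zak} is the classical Fourier series of \cite{BLMST}.

\section{Formal trajectories at infinity}
\label{sec:traj}

We write $h\,dz=\sh\,ds$. From now on $H$ denotes the Hamiltonian in the time $s$.

\subsection{Toy example: Quantum Painlev\'e I}

Let $q_*^2=-1/6$, and put $q=s^{2/5}(q_*+s^{-1/2}\hat q)$ and $p=s^{1/10}\hat p$. Then $[\hat p,\hat q]=\epsilon$ and
\[
\sh=-\tfrac8{15}q_*s+\tfrac45\big(\tfrac12\hat p^2-6q_*\hat q^2\big)-\tfrac85s^{-1/2}\hat q^3 .
\]
This is an oscillator with a small perturbation. Its quadratic part is $\delta a$, where $a=\frac12\{X_+,X_-\}$ for linear forms $X_\pm$ with $[X_-,X_+]=\epsilon$. Since the change of variables depends on $s$, the derivative at fixed $q,p$ becomes $\partial_s+\epsilon^{-1}\ad g$, with
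\[
g=-\tfrac25q_*s^{-1/2}\hat p+\tfrac1{20}s^{-1}\{\hat q,\hat p\}.
\]
The leading term of $g$ contains both $X_+$ and $X_-$. These are the only features that we shall use.

\subsection{General case}
\label{ssec:general}

\paragraph{Local model.}
Let $\Bbbk$ be the ring of polynomials in $\kappa,\epsilon$ and the masses. Let $\G$ be the generalized Weyl algebra over $\Bbbk$ with generators $a,X_\pm$ and relations
\begin{equation}\label{GWA}
[a,X_\pm]=\pm\epsilon X_\pm,\qquad X_\mp X_\pm=\Pi(a\pm\epsilon/2).
\end{equation}
It is the direct sum of the spaces $X_+^n\Bbbk[a]$ and $X_-^n\Bbbk[a]$, of \emph{weights} $n$ and $-n$. Elements of weight $0$ are called \emph{diagonal}. The notation $O(s^{-k})$ refers to series with coefficients in $\G$. Put
\[
y=s^{-N/2}X_+,\qquad \bar y=s^{-N/2}X_- .
\]
Let $R_0\subset\G[[s^{-1/2}]]$ consist of the complex power series in $y$, $\bar y$, $a/s$, $\kappa/s$, $\epsilon/s$ and $m_f/s$. By \eqref{GWA},
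\begin{equation}\label{bracket}
\epsilon^{-1}[sR_0,R_0]\subset R_0,\qquad \partial_s(sR_0)\subset R_0 .
\end{equation}
In each case we realize $\G$ in terms of $q,p,s$ so that the following conditions hold.
\begin{enumerate}
\item[(i)] $\sh\in sR_0$ and $\sh=2\beta s+\xi_1+\delta a+O(s^{-1/2})$, with $\delta\neq0$.
\item[(ii)] The $s$-derivative at fixed $q,p$ is $\partial_s+\epsilon^{-1}\ad g$ with $g\in R_0$.
\item[(iii)] If $N\le2$, the leading term of $g$ is $\lambda_+y+\lambda_-\bar y$. If $N\ge3$, then $g=0$ and the nondiagonal part of $\sh$ is $s(\lambda_+y+\lambda_-\bar y)$. In both cases $\lambda_\pm\in\C^\times$.
\end{enumerate}

\paragraph{The six expansions with $N=1$.}
Let $(q_*,p_*)$ be the critical point in Table~\ref{tab:crit} of the massless classical Hamiltonian at $t=1$. Put
\[
q=s^{[q]}(q_*+s^{-1/2}\hat q),\qquad p=s^{[p]}(p_*+s^{-1/2}\hat p).
\]
The Hessian of $\sh$ has determinant $-\delta^2\ne0$. Define $a,X_\pm$ as for QPI, so that $\Pi(a)=a$. Each $h$ is invariant under reversal of words, so its Weyl symbol has no term linear in $\epsilon$. Homogeneity now gives (i). Here $\xi_1$ is the value at the critical point of the part of $\sh$ linear in the masses. It vanishes except for QPIII$_2$. Condition (ii) holds with
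\[
g=s^{-1/2}\big([p]p_*\hat q-[q]q_*\hat p\big)+\tfrac12\big(\tfrac12-[q]\big)s^{-1}\{\hat q,\hat p\}.
\]
The linear part of $g$ generates a translation along the velocity $v$ of the critical point. So (iii) holds unless $v$ is a null vector of the Hessian. Since $h$ is affine in $t$, we have $\operatorname{Hess}(v,v)=-d^2h_c/dt^2$, where $h_c(t)$ is the critical value. By the table this is nonzero.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & QPV & QPIII$_2$ & QPIII$_3$ & QPIV & QPII & QPI\\ \hline
$q_*$ & $1/2$ & $2^{-1/3}$ & $1$ & $-1/3$ & $0$ & $\sqrt{-1/6}$\\
$p_*$ & $-1/2$ & $-q_*$ & $0$ & $1/3$ & $1/2$ & $0$\\
$2\beta$ & $1/16$ & $-9q_*/2$ & $-8$ & $1/54$ & $-1/12$ & $-8q_*/15$\\
$\delta^2$ & $-1/4$ & $54q_*$ & $64$ & $-1/12$ & $4/9$ & $192q_*/25$\\
$h_c\propto$ & $t^2$ & $t^{2/3}$ & $t^{1/2}$ & $t^3$ & $t^2$ & $t^{3/2}$\\ \hline
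\end{tabular}
\caption{The expansions with $N=1$.}
\label{tab:crit}
\end{table}

\paragraph{QPIII$_1$ and QPII with $N=2$.}
Let $\mu=(m_1-m_2)/2$ and $\mu=m$, respectively. The elements
\[
J_0=w+\mu,\qquad J_+=s^{-[q]}(qpq+2\mu q),\qquad J_-=s^{[q]}p
\]
span $\mathfrak{sl}_2$ and satisfy \eqref{GWA} with $\Pi(a)=a^2-\mu^2$. We have $g=-[q]J_0/s$ and, respectively,
\[
\sh=s+2(J_++J_-)+\frac{2(w+m_1)^2-\epsilon^2/2}{s},\qquad
\sh=-\frac{2J_++J_-}3+\frac{J_-^2}{3s}.
\]
The term of order $s^0$ is semisimple. An automorphism of $\mathfrak{sl}_2$ therefore gives a triple $a,X_\pm$ with the same relations in which this term is $\delta a$, with $\delta^2=-16$ and $\delta^2=-8/9$. The element $J_0$ is orthogonal to $a$ and is not nilpotent, which gives (iii).

\paragraph{QPIV with $N=3$.}
Put $a=-w-m_1$, $X_+=pqp+(m_1-m_3)p$ and $X_-=-qpq+(m_2-m_1)q$. Then
\[
\Pi(a)=\prod_{f=1}^3(a+m_f),\qquad \sh=\tfrac12a+\tfrac12s^{-1/2}(X_++X_-).
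\]

\paragraph{QPV with $N=4$.}
Put $a=\partial_th$. By \cite[Sec.~3.1]{BST2}, where $2t^2X_\pm$ is denoted by $H_\mp$,
\[
\sh=a+s^{-1}\Big(\tfrac12\big(m_1^2+m_2^2+m_3^2-\epsilon^2\big)-2a^2+X_++X_-\Big).
\]
Relations \eqref{GWA} hold with $\mu_i=\frac12(\pm m_1\pm m_2\pm m_3)$, the product of the signs being $+$.

\medskip
For $N\ge2$ we have $\xi_1=0$. In these cases $\G$ embeds in the algebra of $q,p$, because that algebra is a domain and $\ad a$ separates the weights. So \eqref{HF} and \eqref{TF} apply to $\G$. Up to a numerical rescaling of $s$, the ten triples $(\beta,\delta,N)$ are those of \cite[Sec.~4.3]{BST2}.

\subsection{Normal form and tau functions}

\paragraph{Normal form.}
The Heisenberg derivation is $\partial_s+(\kappa\epsilon)^{-1}\ad(\sh+\kappa g)$.

\begin{lemma}\label{lem:nf}
There is a product $U=\cdots e^{S_2/\epsilon}e^{S_1/\epsilon}$, with $S_k\in sR_0\cap s^{-k/2}\G$, such that
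\[
E=U(\sh+\kappa g)U^{-1}-\kappa\epsilon(\partial_sU)U^{-1}
\]
is a diagonal element of $sR_0$. After rescaling $X_\pm$ by nonzero numbers,
\begin{equation}\label{HE}
H:=U\sh U^{-1}=E+\kappa\mathcal H,\qquad \mathcal H\in R_0,\qquad \mathcal H=\delta(y-\bar y)+O(s^{-(N+1)/2}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the lowest nondiagonal terms left are $s^{-k/2}\sum_{n\neq0}A_n$, with $A_n$ of weight $n$. By (i), they are removed by $S_k=s^{-k/2}\sum_nA_n/(n\delta)$. By \eqref{bracket}, each step stays in $sR_0$, and $\mathcal H=\epsilon(\partial_sU)U^{-1}-UgU^{-1}$ lies in $R_0$. For $N\le2$ the leading term of $\mathcal H$ is that of $-g$. For $N\ge3$ it is $\partial_s\big(s(\lambda_+y-\lambda_-\bar y)\big)/\delta$. In both cases the coefficients of $y$ and $\bar y$ are nonzero by (iii). The rescaling produces the factor $e^\chi$ in $\Pi$.
\end{proof}

The automorphism $\Phi=\operatorname{Ad}U$ takes the Heisenberg derivation to $\nabla=\partial_s+(\kappa\epsilon)^{-1}\ad E$. This becomes the ordinary derivative $d/ds$ when we regard $a$ and $e^{\ri\eta}$ as constants and put
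\[
X_+=e^{\ri\eta}\exp\int\frac{E(a+\epsilon)-E(a)}{\kappa\epsilon}\,ds,\qquad X_-=X_+^{-1}\Pi(a-\epsilon/2).
\]
Integrals are taken termwise, with no constant term. So $\Phi$ is a formal trajectory, and $H$ is its Hamiltonian.

\paragraph{Tau functions.}
We look for
\[
\tau^{(1)}=e^{F^{(1)}/c_1}\Theta^{(1)},\qquad \tau^{(2)}=\Theta^{(2)}e^{F^{(2)}/c_2},\qquad F^{(i)}=\int(E+\kappa f^{(i)})\,ds,
\]
where $f^{(i)}$ is diagonal and $\Theta^{(i)}$ has diagonal part $1$. After division by $\kappa$, \eqref{taudef} becomes
\begin{equation}\label{Theta}
\begin{aligned}
(\kappa-\epsilon)\partial_s\Theta^{(1)}+\epsilon^{-1}[E,\Theta^{(1)}]+f^{(1)}\Theta^{(1)}&=\Theta^{(1)}\mathcal H,\\
(\kappa+\epsilon)\partial_s\Theta^{(2)}+\epsilon^{-1}[E,\Theta^{(2)}]+\Theta^{(2)}f^{(2)}&=\mathcal H\Theta^{(2)}.
\end{aligned}
\end{equation}
At each order in $s^{-1/2}$, the component of weight $n\ne0$ determines a term of $\Theta^{(i)}$ by a division by $n\delta$, and the diagonal component determines a term of $f^{(i)}$. So there is a unique solution with $\Theta^{(i)}=1+O(s^{-1/2})$. It has $\Theta^{(i)}=1+y+\bar y+\dots\in R_0$, $f^{(i)}\in R_0$ and $f^{(i)}=O(s^{-1})$. Consequently
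\begin{equation}\label{F1}
F^{(1)}=\beta s^2+(\xi_1+\delta a)s+F_0\ln s+\sum_{k\ge1}F_ks^{-k},\qquad \partial_sF^{(1)}\big|_{\kappa=0}=E\big|_{\kappa=0},
\end{equation}
where $F_k\in\Bbbk[a]$ has dimension $k+2$ for all $k\ge0$.

\paragraph{Evolution operators.}
Let $V_\kappa=\exp\big(\frac1{\kappa\epsilon}\int E\,ds\big)U$, where in $U$ we replace $X_+$ by $e^{\ri\eta}$ and $X_-$ by $e^{-\ri\eta}\Pi(a-\epsilon/2)$. Then $\kappa\epsilon\,\partial_sV_\kappa=V_\kappa(\sh+\kappa g)$ and $H=V_\kappa\sh V_\kappa^{-1}$. Neither $\sh$ nor $g$ depends on $\kappa$. Hence $V_{\kappa-\epsilon}V_\kappa^{-1}$ and $V_\kappa V_{\kappa+\epsilon}^{-1}$ solve \eqref{taudef}. They have the form assumed above, so uniqueness gives
\begin{equation}\label{ratio}
\tau^{(1)}=V_{\kappa-\epsilon}V_\kappa^{-1},\qquad \tau^{(2)}=V_\kappa V_{\kappa+\epsilon}^{-1}=\tau^{(1)}\big|_{\kappa\to\kappa+\epsilon}.
\end{equation}
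This formula is modelled on the blowup relations with a surface defect \cite{Nek,JN,BFT}, which connect Knizhnik--Zamolodchikov solutions at adjacent levels.

\paragraph{A change of variables.}
We now absorb the terms $O(s^{-2})$ of $E$ into $X_\pm$. This is a conjugation by a diagonal element, which we include in $\Phi$. It multiplies $X_\pm$ by series $1+O(s^{-1})$ with coefficients in $\Bbbk[\kappa^{-1}][a]$. From now on $\nabla$ is defined by $E=2\beta s+\xi_1+\delta a+E_1(a)/s$, with $E_1\in\Bbbk[a]$ of dimension $2$, and
\begin{equation}\label{yeta}
y=e^{\ri\eta}e^{\delta s/\kappa}s^{\gamma(a)},\qquad \gamma(a)=\frac{E_1(a+\epsilon)-E_1(a)}{\kappa\epsilon}-\frac N2 .
\end{equation}
The elements $\hat H=H-2\beta s$ and $\Theta^{(i)}$ lie in the ring $R$ of power series in $y,\bar y,s^{-1}$ with coefficients in $\Bbbk[\kappa^{-1}][a]$. Modulo $s^{-1}R$ they are unchanged.

\section{Tau functions as Zak transforms}
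\label{sec:zak}

\subsection{The one-soliton limit}

We expand in $s^{-1}$ at fixed $y$. Let $\F$ be the field of rational functions of $a$, $\kappa$ and the masses, and let $\theta=y\partial_y$. Let
\[
W=\F((y))[[s^{-1},\epsilon]]\qquad\text{with product}\qquad f\star g=\sum_{j\ge0}\frac{\epsilon^j}{j!}\,\partial_a^jf\cdot\theta^jg .
\]
This product encodes the relation $f(a)y=yf(a+\epsilon)$, and we omit the sign $\star$. Replacing $\F((y))$ by $\F[y^{\pm1}]$ or $\F(y)$ gives subrings $W_{\rm pol}\subset W_{\rm rat}$. The ring $R$ embeds in $W$ by $\bar y=y^{-1}\Pi(a-\epsilon/2)s^{-N}$. With $\partial_s$ now taken at fixed $y$,
\begin{equation}\label{nabla}
\nabla=\partial_s+(\kappa\epsilon)^{-1}\ad\big(\delta a+\mathcal E/s\big),\qquad \mathcal E=E_1-\tfrac12N\kappa a .
\end{equation}
This derivation preserves both subrings, and $\kappa\nabla\equiv\delta\theta$ modulo $s^{-1}$. Let $\fm=(s^{-1},\epsilon)$. The quotient $W/\fm=\F((y))$ is commutative.

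Put $\rho=ds/dz$ and $Z_i=e^{F^{(i)}/c_i}$. For $u_1,u_2\in W$ and $k=1,3,4$ define
\[
B_k(u_1,u_2)=(\delta\rho/2)^{-k}\,Z_1^{-1}\,\mathfrak D_k(Z_1u_1,u_2Z_2)\,Z_2^{-1}.
\]
The tau form says that $B_k(\Theta^{(1)},\Theta^{(2)})=0$.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(a)] $B_k(u_1,u_2)$ is a finite sum of terms $\alpha(\nabla^iu_1)(\nabla^ju_2)\alpha'$ with diagonal $\alpha,\alpha'\in W$. Modulo $\fm$,
\[
B_k(y^i,y^j)\equiv\sfp_k(j-i)\,y^{i+j},
\]
where $\sfp_1(n)=n$, $\sfp_3$ is an odd monic cubic, and $\sfp_4(n)=n^2(n^2-1)$.
\item[(b)] Modulo $s^{-1}$, $\Theta^{(i)}\equiv1+y$ and $\hat H\equiv\xi_1+\delta a+\kappa\delta\,y/(1+y)$.
\item[(c)] Equation \eqref{HF} takes the form
\begin{equation}\label{HFred}
\kappa^2(\nabla^2\hat H)^2+4(\nabla\hat H)^3-\delta^2(\nabla\hat H)^2=s^{-1}\mathcal Q(\hat H,\nabla\hat H,\nabla^2\hat H),
\end{equation}
where $\mathcal Q$ is a noncommutative polynomial over $\Bbbk[s^{-1}]$.
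\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, $\rho^{-k}\mathfrak D_k$ is a combination of the operators $\rho^{-j}D^j$ and $(\rho s)^{-1}\rho^{-j}\partial D^j$, with coefficients polynomial in $\epsilon_i/s$ and $m_f/s$. Consider first the factors $e^{\beta s^2/c_i}$ of $Z_i$. They shift $(\rho s)^{-1}\partial$ by $-\beta$. Since $\epsilon_1/c_1=-\epsilon_2/c_2=-1/(2\kappa)$, they multiply the generating function of the $D^j$ by
\[
\exp\sum_{j\ge2}\frac{\epsilon_2^{j-1}-\epsilon_1^{j-1}}{2\kappa}\,\frac{u^j}{j!}\,\frac{d^j(\beta s^2)}{dz^j}.
\]
In terms of $\rho u$, this is $\exp(\mathrm{const}\cdot(\rho u)^2)+O(s^{-1})$. The other factors of $Z_i$ have logarithmic $s$-derivative $(\xi_1+\delta a)/c_i+O(s^{-1})$. Their contributions cancel modulo $\fm$, again because $\epsilon_1/c_1=-\epsilon_2/c_2$. Finally, $\epsilon_2\equiv-\epsilon_1\equiv\kappa/2$ modulo $\fm$. This proves (a), with $\sfp_4$ so far an unspecified even monic quartic.

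Modulo $s^{-1}$, the elements of $R_0$ become complex power series in $y$. By \eqref{Theta}, both $\Theta^{(i)}$ reduce to the same series $\vartheta=1+y+\sum_{n\ge2}\vartheta_ny^n$, and $\mathcal H\equiv\delta\,\theta\vartheta/\vartheta$. The coefficients of $y^0$ and $y^1$ in $B_4(\vartheta,\vartheta)\equiv0$ give $\sfp_4(0)=\sfp_4(1)=0$, which determines $\sfp_4$. If $n\ge2$ were the least index with $\vartheta_n\ne0$, the coefficient of $y^n$ would be $2\sfp_4(n)\vartheta_n\ne0$. So $\vartheta=1+y$, and (b) follows.

The Hamiltonian in the time $z$ is $\rho H$. By homogeneity, \eqref{HF} divided by $\rho^6$ is a complex polynomial in $H/s$, $\nabla H$, $\kappa\nabla^2H$, $\kappa/s$, $\epsilon/s$ and $m_f/s$. Substituting $H=2\beta s+\hat H$ gives \eqref{HFred}, with some complex polynomial in $\nabla\hat H$ in place of the cubic. By (b), $\nabla\hat H\equiv\delta^2v_0$ with $v_0=y/(1+y)^2$. The identity $(\theta v_0)^2=v_0^2-4v_0^3$ determines that polynomial.
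\end{proof}

\subsection{Polynomiality}

\begin{lemma}\label{lem:pol}
$\Theta^{(1)}$ and $\Theta^{(2)}$ lie in $W_{\rm pol}$, and $\hat H$ lies in $W_{\rm rat}$.
\end{lemma}

\begin{proof}
Suppose that $\Theta^{(i)}\equiv u_i$ modulo $\fm^k$ with $u_i\in W_{\rm pol}$. This holds for $k=1$. Fix a monomial $s^{-l}\epsilon^{k-l}$, and let $f_i\in\F((y))$ be its coefficient in $\Theta^{(i)}-u_i$. We must show that $f_1$ and $f_2$ are Laurent polynomials.

In this proof $B_j$ also denotes the reduction modulo $\fm$, and $\vartheta=1+y$. Since $B_j(u_1,u_2)\in W_{\rm pol}$, the series $B_j(f_1,\vartheta)+B_j(\vartheta,f_2)$ is a Laurent polynomial for $j=1,3,4$. For $f=\sum f_{(n)}y^n$, the coefficient of $y^n$ in $B_j(\vartheta,f)$ is
\begin{equation}\label{rec}
\sfp_j(n)f_{(n)}+\sfp_j(n-2)f_{(n-1)} .
\end{equation}
As $\sfp_1$ and $\sfp_3$ are odd, \eqref{rec} vanishes for $f=f_2-f_1$, $j=1,3$ and large $n$. These two linear equations have determinant $n(n-2)\big((n-2)^2-n^2\big)\ne0$. So $f_2-f_1$ is a Laurent polynomial.

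As $\sfp_4$ is even, \eqref{rec} then vanishes for $f=f_1$, $j=4$ and large $n$. Solving this recursion, we find that $f_1$ is a Laurent polynomial plus $cf_*$, where $c\in\F$ and
\[
f_*=\sum_{n\ge3}\frac{(-y)^n}{\sfp_4(n)\,\sfp_4(n-1)},\qquad B_4(\vartheta,f_*)=-\frac{y^3}{12}.
\]

We exclude $f_*$ by the Hamiltonian form. We have
\begin{equation}\label{HfromTheta}
\hat H=(\Theta^{(1)})^{-1}\Big(c_1\nabla\Theta^{(1)}+(\partial_sF^{(1)}-2\beta s)\Theta^{(1)}\Big).
\end{equation}
Replacing $\Theta^{(1)}$ by $u_1$ gives an element of $W_{\rm rat}$. Its difference from $\hat H$ lies in $\fm^k$, and the coefficient of our monomial in this difference is $\kappa\delta\,\theta(f_1/\vartheta)$. Take the coefficient of the same monomial in \eqref{HFred}. It shows that $L(f_1)$ is a rational function of $y$, where
\[
L(f)=\theta v_0\cdot\theta v+(6v_0^2-v_0)v,\qquad v=\theta^2(f/\vartheta).
\]
Clearly $L$ takes Laurent polynomials to rational functions. So $cL(f_*)$ is rational.

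Hirota's identity $B_4(\psi,\psi)=2\psi^2\big(\theta^4\ln\psi+6(\theta^2\ln\psi)^2-\theta^2\ln\psi\big)$, linearized at $\psi=\vartheta$, gives $B_4(\vartheta,f)/\vartheta^2=\theta^2v+(12v_0-1)v$. Together with $\theta^2v_0=v_0-6v_0^2$, this yields
\[
\theta L(f)=\theta v_0\cdot\frac{B_4(\vartheta,f)}{\vartheta^2},\qquad\text{hence}\qquad
\frac{dL(f_*)}{dy}=\frac{y^4-y^3}{12(1+y)^5}.
\]
The last expression has residue $1/12$ at $y=-1$, so $L(f_*)$ is not rational. Therefore $c=0$, and the induction is complete. The claim for $\hat H$ follows from \eqref{HfromTheta}.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rig}
Let $\tilde\nabla$ be given by \eqref{nabla} with any $\tilde{\mathcal E}\in\F[[\epsilon]]$ in place of $\mathcal E$. Suppose that $\tilde H\in W$ solves \eqref{HFred} with $\tilde\nabla$ in place of $\nabla$, and that $\tilde H\equiv\hat H$ modulo $s^{-1}$. Then $\tilde\nabla=\nabla$ and $\tilde H=\hat H$.
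\end{lemma}

\begin{proof}
We first prove the analogous statement at $\epsilon=0$, in the commutative ring $W_A=A((y))[[s^{-1}]]$ with $A=\F[\varepsilon]/(\varepsilon^2)$. Let $H_j(a,y)$ be $\nabla^j\hat H$ at $\epsilon=0$; we suppress the argument $s$. The two derivations are
\[
\partial_s+\kappa^{-1}\big(\delta+\omega(a)/s\big)\theta\qquad\text{and}\qquad \partial_s+\kappa^{-1}\big(\delta+\tilde\omega/s\big)\theta,
\]
where $\omega=\partial_a\mathcal E|_{\epsilon=0}$ and $\tilde\omega\in A$.

Modulo $s^{-1}$, the Jacobian of $(H_0,H_1)$ with respect to $(a,\ln y)$ is $\delta^3\theta v_0$, which is invertible. By the formal implicit function theorem, there are $\alpha,\lambda\in s^{-1}W_A$ with
\begin{equation}\label{subst}
\tilde\nabla^j\tilde H=H_j(a+\alpha,ye^\lambda),\qquad j=0,1.
\end{equation}
Equation \eqref{HFred} is quadratic in the second derivative. It has only one root congruent to $\kappa^{-1}\delta^3\theta v_0$ modulo $s^{-1}$, because this element is invertible. So \eqref{subst} holds for $j=2$ as well. Now apply $\tilde\nabla$ to \eqref{subst} for $j=0,1$. The chain rule and the invertibility of the Jacobian give
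\[
\tilde\nabla\alpha=0,\qquad \kappa\tilde\nabla\lambda=\big(\omega(a+\alpha)-\tilde\omega\big)/s .
\]
The derivation $\tilde\nabla$ preserves the powers of $y$. It is injective on the $y^n$ component for $n\neq0$, and it equals $\partial_s$ on the $y^0$ component. So $\alpha=0$. The $y^0$ component of $\tilde\nabla\lambda$ is $O(s^{-2})$, so $\tilde\omega=\omega$, and then $\lambda=0$.

This proves the lemma modulo $\epsilon$. Suppose that it holds modulo $\epsilon^j$ with $j\ge1$. Write $\tilde H-\hat H\equiv\epsilon^j\Delta$ and $\partial_a(\tilde{\mathcal E}-\mathcal E)\equiv\epsilon^j\omega_1$ modulo $\epsilon^{j+1}$. Subtracting the two equations \eqref{HFred} shows that $H_0+\varepsilon\Delta$ solves the commutative equation with $\tilde\omega=\omega+\varepsilon\omega_1$. Hence $\Delta=0$ and $\omega_1=0$.
\end{proof}

\subsection{Proof of the main theorem}

\paragraph{Shift symmetry.}
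The substitution $X_+\leftrightarrow X_-$, $a\to-a$, $\delta\to-\delta$ preserves the form of all our data. So Lemmas~\ref{lem:red} and \ref{lem:pol} also hold in the ring $\bar W\supset R$ built on $\bar y$ instead of $y$. There $\Theta^{(i)}\in\bar W_{\rm pol}$ and $\hat H\in\bar W_{\rm rat}$, and modulo $s^{-1}$
\begin{equation}\label{barlead}
\Theta^{(i)}\equiv1+\bar y,\qquad \hat H\equiv\xi_1+\delta a-\kappa\delta\,\frac{\bar y}{1+\bar y}.
\end{equation}
In $\bar W$ the derivation is \eqref{nabla} with $\partial_s$ taken at fixed $\bar y$ and $\mathcal E$ replaced by $E_1+\frac12N\kappa a$.

Consider the ring isomorphism
\[
\sigma:\bar W_{\rm rat}\to W_{\rm rat},\qquad a\mapsto a+\kappa,\qquad \bar y\mapsto y^{-1}.
\]
By \eqref{barlead}, $\sigma(\hat H)\equiv\xi_1+\delta a+\kappa\delta\,y/(1+y)$ modulo $s^{-1}$. Lemma~\ref{lem:rig} gives
\[
\sigma(\hat H)=\hat H,\qquad \sigma\nabla=\nabla\sigma .
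\]
The second equality says that $E_1(a+\kappa)-E_1(a)+N\kappa a$ does not depend on $a$. So the coefficient of $a^2$ in $E_1$ is $-N/2$, and $\gamma(a+\kappa)=\gamma(a)-N$ in \eqref{yeta}. From $\bar yy=\Pi(a+\epsilon/2)s^{-N}$ we get $\sigma(y)=y\,\Pi(a+\kappa+\epsilon/2)s^{-N}$. Thus $\sigma$ acts on $\tau^{(1)}$ termwise, by the change of constants
\begin{equation}\label{sigma}
a\mapsto a+\kappa,\qquad e^{\ri\eta}\mapsto e^{\ri\eta}\,\Pi(a+\kappa+\epsilon/2).
\end{equation}

\paragraph{The Zak form.}
The series $\tilde\tau=e^{\ri\eta}\sigma(\tau^{(1)})$ solves the same linear equation as $\tau^{(1)}$. It equals $\tilde Z\cdot y\sigma(\Theta^{(1)})$, where $\tilde Z$ is diagonal and has the form (exponential)$\,\times\,$(power of $s$)$\,\times\,(1+O(s^{-1}))$. By \eqref{barlead}, $y\sigma(\Theta^{(1)})\equiv1+y$. So
\[
\tilde\tau\,(\tau^{(1)})^{-1}=\tilde Z\,u\,Z_1^{-1},\qquad u\in1+s^{-1}W,
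\]
and this ratio does not depend on $s$. Its diagonal component must then equal $1$, and $\tilde Z/Z_1=1+O(s^{-1})$. Its component of weight $n\ne0$ is $e^{n\delta\kappa s/c_1}$ times a power of $s$ times a series in $s^{-1}$, so it vanishes. Hence $e^{\ri\eta}\sigma(\tau^{(1)})=\tau^{(1)}$.

Write $\tau^{(1)}=\sum_ne^{\ri n\eta}T_n(a)$, so that $T_0=Z_1$. By \eqref{sigma}, for $n\ge0$,
\begin{align*}
T_{n+1}(a)&=T_n(a+\kappa)\prod_{k=1}^n\Pi\big(a+\kappa-\tfrac\epsilon2+k\epsilon\big),\\
T_{-n-1}(a+\kappa)&=T_{-n}(a)\prod_{k=0}^n\Pi\big(a+\kappa-\tfrac\epsilon2-k\epsilon\big).
\end{align*}
The polynomials \eqref{Cn} satisfy the same recursions. Therefore $T_n(a)=C_n(a;\kappa)Z_1(a+n\kappa)$. Define $F(a;\epsilon-\kappa,\kappa|s)=F^{(1)}$. Then $\tau^{(1)}=\tau(\epsilon-\kappa,\kappa|s)$, and $\tau^{(2)}=\tau(-\kappa,\kappa+\epsilon|s)$ by \eqref{ratio}. This is part 2 of the theorem. Part 4 follows from \eqref{F1}, since at $\kappa=0$ Lemma~\ref{lem:nf} is the Birkhoff normal form of $\sh$.

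\paragraph{Dependence on the parameters.}
The ring $R$ has two antiautomorphisms fixing $a$ and $s$. One exchanges $X_\pm$ and sends $\kappa\mapsto-\kappa$. The other fixes $X_\pm$ and sends $\epsilon\mapsto-\epsilon$. Both preserve \eqref{HF} and the form of $\nabla$. By \eqref{barlead} and Lemma~\ref{lem:red}, both fix $\hat H$ modulo $s^{-1}$. So both fix $\hat H$ and $\nabla$, by Lemma~\ref{lem:rig}. They exchange the two equations \eqref{taudef}. With \eqref{ratio} we obtain
\[
F^{(1)}(-\kappa,\epsilon)=F^{(1)}(\kappa,-\epsilon)=F^{(2)}(\kappa,\epsilon)=F^{(1)}(\kappa+\epsilon,\epsilon).
\]
Thus $F$ is symmetric in $\epsilon_1,\epsilon_2$ and invariant under their common sign change. Its coefficients are therefore polynomials in $\epsilon_1\epsilon_2$ and $\epsilon^2$.

Since $F_0=E_1$ at $\kappa=0$, it follows that $F_0=\xi_2+ba-\frac N2a^2$, with $b$ linear in the masses. We claim that $b=0$. Except for QPIII$_2$, we have $\xi_1=0$, so the finite Weyl group preserves \eqref{HF} and the leading term of $\hat H$. By Lemma~\ref{lem:rig} it fixes $b$, and hence $b=0$.

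For QPIII$_2$, set $\kappa=\epsilon=0$. Then $\delta+b/s+O(s^{-2})$ is the frequency of small oscillations of $\sh$ about its critical point. With $u=qp+m_1$, this point satisfies $4u^2(u-m_1)=-t$, and there $-\det\operatorname{Hess}h=4u(3u-2m_1)$. Since $u=u_0+m_1/3+O(m_1^2)$, the determinant has no term linear in $m_1$. So again $b=0$. This proves \eqref{F} and part 1.

\paragraph{Uniqueness.}
Let $\tilde F$ be another series as in part 3. Its first Zak transform is $e^{\tilde F/c_1}\tilde\Theta$, with $\tilde\Theta\in W$ and $\tilde\Theta\equiv1+y$ modulo $s^{-1}$. Its Hamiltonian is therefore congruent to $H$ modulo $s^{-1}$, and it equals $H$ by Lemma~\ref{lem:rig}. The argument used above for $\tilde\tau$ shows that the two tau functions coincide. Hence $\tilde F=F$. \qed

\section{Nonautonomous symmetries and blowup relations}
\label{sec:symm}

\paragraph{Action on the Zak parameters.}
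Together with the autonomous symmetries, one transformation $\pi$ generates the B\"acklund group of each equation other than QPI. We take it from \cite[Sec.~3]{BST2}, where it is called $\pi^+$ for QPIII$_1$ and $\pi s_1$ for QPIII$_2$. It fixes $t$, acts on the masses, and commutes with the Heisenberg derivation. Table~\ref{tab:pi} gives its formulas with $\kappa$ and the masses set to zero. For QPV, QPIV and QPII these formulas are exact.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & QPV & QPIII$_1$ & QPIII$_2$ & QPIII$_3$ & QPIV & QPII\\ \hline
$\pi(q)$ & $-tp$ & $-t/q$ & $tp+t^2q^{-2}$ & $t/q$ & $-p$ & $-q$\\
$\pi(p)$ & $q/t-1$ & $qpq/t$ & $-q/t$ & $-qpq/t$ & $q-p+t$ & $2q^2+t-p$\\
$\zeta+\zeta^{-1}$ & $0$ & $-2$ & $-4$ & $-2$ & $-1$ & $-2$\\ \hline
\end{tabular}
\caption{The generator $\pi$ and its multiplier $\zeta$.}
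\label{tab:pi}
\end{table}

\begin{theorem}\label{thm:back}
The transformed Hamiltonian $\pi(H)$ is that of the Zak transforms \eqref{Zak} with the transformed masses and the following parameters.
\begin{enumerate}
\item[(a)] For $N=1$ and for QPIII$_1$ they are $(a,\zeta e^{\ri\eta})$, with $\zeta$ as in Table~\ref{tab:pi}.
\item[(b)] For QPV, QPIV and QPII with $N=4,3,2$ they are
\[
\big(a-\kappa/N,\ c\,e^{\ri\eta}(a+\mu+\epsilon/2)^{-1}\big),
\]
where $c\in\C^\times$ is a numerical constant and $\mu=\frac12(m_1+m_2+m_3)$, $m_3$, $m$, respectively.
\end{enumerate}
\end{theorem}

These are the shifts and multipliers conjectured in \cite[Table~9]{BST2}. The rational factor in (b) accounts for the gamma functions that we have absorbed into $e^{\ri\eta}$. We leave the number $c$ implicit.

\begin{proof}
(a) Let $N=1$. The map in Table~\ref{tab:pi} is regular at $(q_*,p_*)$ and fixes this point. Its differential is symplectic and preserves the Hessian. So $\pi$ acts on $\G((s^{-1/2}))$, with
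\[
\pi(a)=a+O(s^{-1/2}),\qquad \pi(X_\pm)=\zeta^{\pm1}X_\pm+O(s^{-1/2}),
\]
and $\zeta+\zeta^{-1}$ is the trace of the differential. For QPIII$_1$, $\pi$ exchanges $J_\pm$ and changes the sign of $J_0$, so the same formulas hold with $\zeta=-1$.

The automorphism $\Phi\pi\Phi^{-1}$ has the same leading terms and commutes with $\nabla$. It therefore sends $a$ to a $\nabla$-constant. The only $\nabla$-constant of order $O(s^{-1/2})$ is $0$, so it fixes $a$. Since $b=0$, the linear equation $\nabla X_+=X_+\big(\delta/\kappa+(\gamma(a)+N/2)/s\big)$ does not involve the masses, so the image of $X_+$ solves it too. Comparing weights shows that its only solution of order $O(s^{-1/2})$ is $0$. So $X_+\mapsto\zeta X_+$.

(b) Direct substitution gives, for QPV, QPIV and QPII respectively,
\[
\frac{\pi(\sh)-\sh}\kappa=-\frac14+\frac{a-X'+\ell}s,\qquad -\frac16+\frac{X'}{2s^{1/2}},\qquad -\frac\delta2\cdot\frac{1+X'}{1-X'}.
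\]
Here $\ell$ is linear in $\kappa$ and the masses, and
\[
X'=(m_3-m_1)p-pqp,\qquad X'=p,\qquad X'=\frac{q-q_0}{q+q_0}\quad\text{with } q_0=-\tfrac34\delta s^{1/3}.
\]
In each case $[a,X']=\epsilon X'$, and $X_+$ is a numerical multiple of $X'(a+\mu+\epsilon/2)$. So $a,X',X_-$ satisfy \eqref{GWA} with a multiple of $\Pi/(a+\mu)$ in place of $\Pi$.

Define $R_0'$ and $W'$ like $R_0$ and $W$, with $y'=s^{1-N/2}X'$ in place of $y$. Then $R_0\subset R_0'$, and \eqref{bracket} holds for $R_0'$. So $U$ acts on $R_0'$, which contains $(\pi(\sh)-\sh)/\kappa$. In $W'$ both $y$ and $\bar y$ are $O(s^{-1})$. Hence, modulo $s^{-1}$,
\[
\pi(H)\equiv\delta(a-\kappa/N)+\kappa G(y'),
\]
where $G$ is a complex power series with $G(0)=0$ and a nonzero linear term. The element $\pi(H)$ solves \eqref{HFred} with the transformed masses. Modulo $s^{-1}$ this is a first-order equation for $\theta G$, and it forces $G=\delta c'y'/(1+c'y')$ for some $c'\in\C^\times$. Lemma~\ref{lem:rig} identifies $\pi(H)$ with our solution in the variables $a-\kappa/N$ and $c'y'$. Formula \eqref{yeta} gives the new value of $e^{\ri\eta}$.
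\end{proof}

It follows that every bilinear equation between the tau functions of $H$ and of $\pi(H)$ that holds along Heisenberg trajectories holds for the Zak transforms to all orders. The Okamoto-like equations of \cite[Sec.~5]{BST2} are of this kind.

\paragraph{The Toda-like equation.}
For QPIII$_3$ we have $h=w^2-\epsilon^2/4-q-tq^{-1}$ and $\pi(h)=h-\kappa w+\kappa^2/4$. Put $Y=t^{1/4}q^{-1/2}\in R_0$. Then $[h,Y]=-\epsilon(w+\epsilon/4)Y$, which gives
\[
c_2Y'+Yh=\pi(h)Y,\qquad c_1Y'+hY=Y\pi(h).
\]
So $\pi(\tau^{(1)})=\tau^{(1)}Y$ and $\pi(\tau^{(2)})=Y\tau^{(2)}$ along the trajectory. By \eqref{taudef}, $D^2(\tau^{(1)},\tau^{(2)})=\frac12\tau^{(1)}h'\tau^{(2)}$, and $h'=-tq^{-1}=-t^{1/2}Y^2$. Therefore
\[
D^2(\tau^{(1)},\tau^{(2)})=-\tfrac12\,t^{1/2}\,\pi(\tau^{(1)})\,\pi(\tau^{(2)}),\qquad t^{1/2}=s^2.
\]
By Theorem~\ref{thm:back}, $\pi$ acts here by $e^{\ri\eta}\mapsto-e^{\ri\eta}$. This is the Toda-like blowup relation of \cite{GMS}, now valid to all orders.

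\section{Quantum Painlev\'e VI}
\label{sec:VI}

\paragraph{Hamiltonian form.}
In this section the parameters are complex numbers with $\kappa\epsilon\ne0$, and a dot denotes $d/dt$. Let $h_{\rm VI}$ be the QPVI Hamiltonian in the time $\ln(1-1/t)$. It is affine in $t$, and its part of highest order in $p$ is $q(q-1)(q-t)p^2$. Put $\nu=\frac16\big(\sum_fm_f^2-2\epsilon^2\big)$ and
\[
K_0=t\dot H-H+\nu,\qquad K_1=(t-1)\dot H-H-\nu,\qquad K_2=\kappa t(t-1)\ddot H .
\]
The Hamiltonian form of \cite[Sec.~2.2]{BST2}, with its commutation relations, reads
\begin{equation}\label{Racah}
\begin{gathered}
{}[K_0,K_1]=\epsilon K_2,\qquad [K_2,K_i]=2\epsilon\big(K_i^2-\{K_0,K_1\}\big)+\ell_i\quad(i=0,1),\\
K_2^2+4(K_0K_1K_0-K_1K_0K_1)=\ell_2 .
\end{gathered}
\end{equation}
Here $\ell_0,\ell_1,\ell_2$ are the explicit polynomials in $K_0,K_1$ given there. They have constant coefficients and degrees at most $1,1,2$. These are the relations of the Racah algebra with a fixed Casimir element; see \cite{GVZ}.

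We use two facts from the same section of \cite{BST2}. For $H=h_{\rm VI}$, the $K_i$ are $t$-independent polynomials in $q,p$ satisfying \eqref{Racah}. Moreover, $P(K_0-K_1)\,q$ is a polynomial in $K_0,K_1,K_2$ for a certain monic quadratic $P$.

\begin{theorem}\label{thm:VI}
Let $\mathbb K$ be a skew field with $\C(t)$ in its centre and a derivation extending $d/dt$. Suppose that $H\in\mathbb K$ satisfies \eqref{Racah} and $\ddot H\ne0$. Then there are $q,p\in\mathbb K$ with $[p,q]=\epsilon$ which solve the QPVI Heisenberg equations and satisfy $H=h_{\rm VI}(q,p|t)$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the $\C$-algebra defined by \eqref{Racah}. Give $K_0,K_1,K_2$ the degrees $2,2,3$. The relations show that the monomials $K_0^iK_1^jK_2^l$ with $l\le1$ span $\mathcal R$. In the Weyl algebra, filtered by the order in $p$, the $K_i$ have the symbols
\[
-q^2(q-1)p^2,\qquad -q(q-1)^2p^2,\qquad 2q^2(q-1)^2p^3 .
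\]
The first two are algebraically independent, and the third has odd order. So the monomials are linearly independent in the Weyl algebra. Thus $\mathcal R$ embeds in it and is a Noetherian domain of Gelfand--Kirillov dimension $2$.

The skew field of fractions of $\mathcal R$ contains $q$, by the second fact above. It also contains $p$, because $\epsilon^{-1}[K_0-K_1,q]$ equals $-2q(q-1)p$ plus a polynomial in $q$. So it is the whole Weyl skew field.

The solution $H$ defines a homomorphism $\varphi:\mathcal R\to\mathbb K$. If its kernel were nonzero, its image would be a finitely generated domain of Gelfand--Kirillov dimension at most $1$ \cite[Prop.~3.15]{KL}. Over $\C$ such a domain is commutative, by the theorems of Small--Warfield \cite{SW} and Tsen. This contradicts $[K_0,K_1]=\epsilon\kappa t(t-1)\ddot H\ne0$. So $\varphi$ is injective and extends to the Weyl skew field. This defines $q,p\in\mathbb K$ with $[p,q]=\epsilon$.

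Since $H$ is a combination of $K_0$, $K_1$ and $1$ with coefficients in $\C[t]$, we get $H=h_{\rm VI}(q,p|t)$. Finally, both the given derivation and the Heisenberg one satisfy
\[
\kappa(t-1)\dot K_0=K_2,\qquad \kappa t\dot K_1=K_2 .
\]
The elements $K_0,K_1$ generate the Weyl skew field, so the two derivations agree on $q$ and $p$.
\end{proof}

\section{Further directions}

\begin{itemize}
\item Our series are formal. We have not proved their Borel summability or the connection formulas between different rays.
\item We have not identified $\Z$ with irregular conformal blocks or with solutions of the holomorphic anomaly equations. By part 3 of Theorem~\ref{thm:main}, it would suffice to show that their Zak transforms have the form \eqref{F} and solve the Hamiltonian form. The relations of \cite{N26} are a natural starting point.
\item Theorem~\ref{thm:back} concerns strong coupling. The weak-coupling blowup relations in the nontrivial holonomy sector, conjectured in \cite[Sec.~5.3]{BST2}, are not treated here.
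\item Formula \eqref{ratio} makes sense for any Knizhnik--Zamolodchikov system. It suggests a definition of quantum tau functions for Garnier systems and in higher rank.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{BST1} G.~Bonelli, A.~Shchechkin, A.~Tanzini, \emph{Refined Painlev\'e/gauge theory correspondence and quantum tau functions}, arXiv:2502.01499.
\bibitem{BST2} G.~Bonelli, A.~Shchechkin, A.~Tanzini, \emph{Bilinear tau forms of quantum Painlev\'e equations and $\C^2/\mathbb Z_2$ blowup relations in SUSY gauge theories}, arXiv:2512.25051.
\bibitem{INS} K.~Iwaki, H.~Nagoya, A.~Shukuta, \emph{Accessory parameter of confluent Heun equations, Voros periods and classical irregular conformal blocks}, arXiv:2605.06079.
\bibitem{GIL} O.~Gamayun, N.~Iorgov, O.~Lisovyy, \emph{Conformal field theory of Painlev\'e VI}, arXiv:1207.0787.
\bibitem{BGM} M.~Bershtein, P.~Gavrylenko, A.~Marshakov, \emph{Cluster integrable systems, $q$-Painlev\'e equations and their quantization}, arXiv:1711.02063.
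\bibitem{BS} M.~Bershtein, A.~Shchechkin, \emph{Bilinear equations on Painlev\'e $\tau$ functions from CFT}, arXiv:1406.3008.
\bibitem{ILT} A.~Its, O.~Lisovyy, Yu.~Tykhyy, \emph{Connection problem for the sine-Gordon/Painlev\'e III tau function and irregular conformal blocks}, arXiv:1403.1235.
\bibitem{N15} H.~Nagoya, \emph{Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations}, arXiv:1505.02398.
\bibitem{BLMST} G.~Bonelli, O.~Lisovyy, K.~Maruyoshi, A.~Sciarappa, A.~Tanzini, \emph{On Painlev\'e/gauge theory correspondence}, arXiv:1612.06235.
\bibitem{NN} H.~Nagoya, H.~Nakagawa, \emph{Degeneration limits of Virasoro vertex operators and Painlev\'e tau functions}, arXiv:2601.11111.
\bibitem{Iw} K.~Iwaki, \emph{2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis}, arXiv:1902.06439.
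\bibitem{IILZ} N.~Iorgov, K.~Iwaki, O.~Lisovyy, Yu.~Zhuravlov, \emph{Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches}, arXiv:2505.16803.
\bibitem{ILTZ} N.~Iorgov, O.~Lisovyy, N.~Tamarin, Yu.~Zhuravlov, \emph{Painlev\'e II connection problem revisited}, arXiv:2610.28227.
\bibitem{GMS} P.~Gavrylenko, A.~Marshakov, A.~Stoyan, \emph{Irregular conformal blocks, Painlev\'e III and the blow-up equations}, arXiv:2006.15652.
\bibitem{N26} H.~Nagoya, \emph{Neveu--Schwarz irregular vertex operators, decomposition theorems, and bilinear operators}, arXiv:2608.12727.
\bibitem{NY} H.~Nagoya, Y.~Yamada, \emph{Symmetries of quantum Lax equations for the Painlev\'e equations}, arXiv:1206.5963.
\bibitem{Nek} N.~Nekrasov, \emph{Blowups in BPS/CFT correspondence, and Painlev\'e VI}, arXiv:2007.03646.
\bibitem{JN} S.~Jeong, N.~Nekrasov, \emph{Riemann--Hilbert correspondence and blown up surface defects}, arXiv:2007.03660.
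\bibitem{BFT} M.~Bershtein, B.~Feigin, A.~Trufanov, \emph{Highest-weight vectors and three-point functions in GKO coset decomposition}, arXiv:2404.14350.
\bibitem{GVZ} V.~Genest, L.~Vinet, A.~Zhedanov, \emph{The Racah algebra and superintegrable models}, arXiv:1312.3874.
\bibitem{KL} G.~Krause, T.~Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, American Mathematical Society, 2000.
\bibitem{SW} L.~Small, R.~Warfield, \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J.~Algebra 91 (1984), 386--389.
\end{thebibliography}

\end{document}
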